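\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,longtable,array,hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Gtwo}{\mathsf G_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical actions on isotropic flag varieties: a short proof]{A short proof of the classification of spherical actions on isotropic flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
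Avdeev and Petukhov found the connected reductive subgroups of a symplectic or orthogonal group that act spherically on one of its flag varieties, together with the resulting branching rules. We reprove their results without the classifications of spherical modules, of nilpotent orbits, or of groups with an open orbit on an isotropic Grassmannian. The only lists we quote are those of the groups transitive on spheres and of the simple modules of small dimension. A few entries of the original tables are corrected.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and groups below are defined over an algebraically closed field $\FF$ of characteristic zero.

An irreducible variety with an action of a connected reductive group $H$ is called \emph{$H$-spherical} if a Borel subgroup of $H$ has an open orbit in it. Let $H$ lie in a semisimple group $G$ and let $X$ be a flag variety of $G$. Vinberg and Kimelfeld \cite{VK} showed that $X$ is $H$-spherical exactly when the sections of every homogeneous line bundle on $X$ form a multiplicity free $H$-module. One therefore wants
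\begin{itemize}
\item[(P1)] to list the triples $(G,H,X)$ with this property;
\item[(P2)] to decompose the corresponding spaces of sections.
\end{itemize}

For simple $G$, problem (P1) was solved for Levi subgroups in \cite{Stem}, which completes earlier work of Littelmann and of Magyar, Weyman and Zelevinsky, for symmetric subgroups in \cite{HNOO}, and for $G=\SL_n$ in \cite{AP1}. The answers to (P2) in these cases are in \cite{AP2}. Avdeev and Petukhov \cite{AP3} settled all remaining cases for the symplectic and orthogonal groups. Before that, Podest\`a and Thorbergsson \cite{PT} had studied (P1) for quadrics, and Biliotti \cite{Bil} for Grassmannians of maximal isotropic subspaces. Their lists lack some of the cases found in \cite{AP3}.

The proof in \cite{AP3} rests on the closure order of nilpotent orbits, a theorem of Losev \cite{Los}, Kimelfeld's classification \cite{Kim} of groups with an open orbit on an isotropic Grassmannian, and the classification of spherical modules due to Kac, Benson--Ratcliff and Leahy (see \cite{Kn}). Several dozen slice representations are then computed and tested by a criterion of Panyushev \cite{Pan}. The branching rules are extracted from further tables. We give a proof of the same results that uses none of this. It is built on four short arguments.

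\begin{enumerate}
\item Differentiating an invariant along a highest weight vector shows that a group acting spherically on a quadric, with no proper nondegenerate submodule, has no invariants other than polynomials in the quadratic form (Lemma~\ref{lem_der}). Its compact form is then transitive on the sphere. In \cite{PT} the link with transitive groups was observed as an outcome of the classification. Here it is the starting point.

\item Finiteness of the number of Borel orbits passes from a space $V$ to its subquotients $A^\perp/A$ (Lemma~\ref{lem_minor}). This lets us exclude whole families of groups by comparing two small integers. The dimension bound itself is used in \cite{Bil,AP3}, and Lemma~\ref{lem_block} is close to the estimates in \cite{Bil}.

\item A count of highest weights and roots proves sphericity and the branching rule at the same time (Lemma~\ref{lem_count}). It is an infinitesimal form of the local structure theorem of Brion, Luna and Vust \cite{BLV}; compare \cite{Kn}.

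\item Sphericity passes from one flag variety to another along inclusions of nilradicals (Lemma~\ref{lem_comp}). This principle is due to \cite{AP1} and also follows from the work of Aizenbud and Gourevitch \cite{AG}. We prove it directly from the Bruhat decomposition, by a variant of the familiar argument that the Steinberg variety is Lagrangian.
\end{enumerate}

From \cite{AP3} we keep the plan of reducing to isotropic subspaces of dimension one, two, or maximal, and the two-to-one map of \S\,\ref{ss_quadric}.

Sections~\ref{s_not} and~\ref{s_pre} contain the conventions and the quoted results. The theorems are stated in \S\,\ref{s_res}, and the four tools are proved in \S\,\ref{s_tools}. The symplectic and orthogonal groups are treated in \S\S\,\ref{s_sp} and~\ref{s_so}, and the branching rules are verified in \S\,\ref{s_mon}.

\section{Notation and conventions}\label{s_not}

For a connected reductive group $K$ we write $K'$ for the derived subgroup, $B_K$ for a Borel subgroup, $B_K^u$ for its unipotent radical, and $R_K(\lambda)$ or $R(\lambda)$ for the simple module of highest weight $\lambda$. We put $b(K)=\dim B_K$. A proper connected reductive subgroup has a smaller value of $b$, and $b(K)\le\frac23\dim K$ for semisimple $K$. We have
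\[
b(\SO_p)=\lfloor p^2/4\rfloor,\qquad b(\Sp_{2l})=l^2+l,\qquad b(\GL_m)=\tbinom{m+1}2,\qquad b(\Gtwo)=8.
\]

Let $V$ be a space of dimension $d$ with a nondegenerate form $\omega$, and put $n=\lfloor d/2\rfloor$. In the \emph{symplectic case} $\omega$ is skew-symmetric, $d\ge4$ and $G=\Sp(V)$. In the \emph{orthogonal case} $\omega$ is symmetric, $q(x)=\omega(x,x)$, $d\ge5$ and $G=\Spin(V)$. We fix a connected reductive subgroup $H\subset G$ and put $B=B_H$.

A group is described by its image in $\GL(V)$, up to an isometry. The name of a group specifies its action as follows:
\begin{itemize}
\item $\Sp_p$ and $\SO_p$ act on $\FF^p$, and $\Gtwo$, $\Spin_7$, $\Spin_9$ act irreducibly on $\FF^7$, $\FF^8$, $\FF^{16}$;
\item $\GL_m$ and its subgroups $\SL_m$ and $\GSp_m=\FF^\times\cdot\Sp(\FF^m)$ act on $\Omega(\FF^m)$, where $\Omega(U)=U\oplus U^*$ with both summands isotropic;
\item a product of named groups acts on the orthogonal sum of their spaces, and $K_1\otimes K_2$ acts on the tensor product.
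\end{itemize}
In the orthogonal case, $\SO_2=\GL_1$, $\SO_4=\Sp_2\otimes\Sp_2$ and $\GSp_{2l}\subset\Sp_{2l}\otimes\Sp_2$.

Fundamental weights are numbered as in Bourbaki. Those of successive factors are $\pi_i,\pi_i',\pi_i''$, with $\pi_0=\pi'_0=0$. The weight of the scalars of $\GL_m$ on $\FF^m$ is $\chi$.

For $I\subset\{1,\dots,n\}$ let $\Lambda_I$ be the monoid generated by the fundamental weights $\pi_i$ of $G$ with $i\in I$. Let $X_I$ be the flag variety on which the nonzero spaces of sections of line bundles are the $R_G(\lambda)$ with $\lambda\in\Lambda_I$. We write $\Gr_k(V)$ for the variety of isotropic $k$-dimensional subspaces, so that $X_{\{1\}}=\Gr_1(V)$, and $\Gr_{\max}(V)$ for a connected component of $\Gr_n(V)$. The dimensions are
\[
\begin{array}{l|ccc}
 &\Gr_1&\Gr_2&\Gr_{\max}\\ \hline
\text{symplectic case}&d-1&2d-5&\binom{n+1}2\\[2pt]
\text{orthogonal case}&d-2&2d-7&s(d):=\binom{\lceil d/2\rceil}2
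\end{array}
\]
We set $\binom t2=0$ for $t<2$.

\section{Preliminaries}\label{s_pre}

\subsection{Spherical varieties and weight monoids}\label{ss_mon}

By Rosenlicht's theorem, an irreducible $K$-variety is spherical if and only if its $B_K$-invariant rational functions are constant.

\begin{theorem}[Brion \cite{Bri}, Vinberg \cite{Vin}]\label{thm_fin}
A $K$-spherical variety has finitely many $B_K$-orbits. In particular, its $K$-stable irreducible subvarieties are spherical.
\end{theorem}

Let $Y$ be a factorial affine $K$-variety whose invertible functions are constant. Its \emph{weight monoid} $\mathrm E(Y)$ consists of the highest weights of $\FF[Y]$. Suppose that $Y$ is spherical. The prime factors of a $B_K$-semi-invariant are semi-invariant, and a linear relation between the weights of non-proportional prime semi-invariants would give a nonconstant invariant rational function. Hence $\FF[Y]$ is multiplicity free and $\FF[Y]^{B_K^u}$ is the polynomial algebra in the prime semi-invariants. Their weights are linearly independent, and they are the indecomposable elements of $\mathrm E(Y)$.

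\subsection{Restricted branching monoids}\label{ss_cox}

The Cox ring $\bigoplus_{\lambda\in\Lambda_I}R_G(\lambda)$ of $X_I$ is finitely generated and factorial. Its spectrum $Y_I$ contains, as an open subset, a principal bundle over $X_I$ under the torus $T_I$ that defines the grading. Thus $\dim Y_I=|I|+\dim X_I$, and $X_I$ is $H$-spherical if and only if $Y_I$ is $(H\times T_I)$-spherical. The weight monoid of $Y_I$ is the \emph{restricted branching monoid}
\[
\Gamma_I=\{(\lambda;\mu)\mid \lambda\in\Lambda_I,\ R_H(\mu)\subset R_G(\lambda)\}.
\]
In the spherical case its indecomposable elements solve (P2). The \emph{degree} of $(\sum a_i\pi_i;\mu)$ is $\sum a_i$.

\subsection{Modules with invariant bilinear forms}

A \emph{block} is a minimal nonzero nondegenerate submodule. By complete reducibility, a block is either simple or of the form $\Omega(U)$, where $U$ is simple and has no nonzero invariant form with the same symmetry as $\omega$. We fix an orthogonal decomposition into blocks
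\[
V=V_1\oplus\dots\oplus V_r,\qquad d_i=\dim V_i,
\]
and denote by $H_i$ the image of $H$ in $\GL(V_i)$. In the orthogonal case $q=q_1+\dots+q_r$, and up to a scalar $q_i$ is the only invariant quadratic form on $V_i$. If no simple factor of $H$ acts nontrivially on two blocks, then $H'=H_1'\times\dots\times H_r'$.

\subsection{Two classical lists}

\begin{theorem}[Montgomery--Samelson \cite{MS}, Borel \cite{Bor}; see {\cite[7.13]{Bes}}]\label{thm_MS}
Let $K\subset\SO(W)$ be connected and reductive, with $\dim W\ge2$. If the quadratic form generates $\FF[W]^K$, then $K$ is one of $\SO_p$, $\GL_m$, $\SL_m$, $\Sp_{2l}\otimes\Sp_2$, $\GSp_{2l}$, $(\GSp_{2l})'$, $\Gtwo$, $\Spin_7$, $\Spin_9$.
\end{theorem}

This is the list of compact connected linear groups transitive on spheres. Indeed, the statement does not depend on $\FF$. Over $\mathbb C$, a compact form of $K$ preserves a Euclidean real form of $W$, on which invariants separate its orbits.

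The next statement is read off from the table in \cite{AVE} of the simple modules whose dimension is less than that of the group. That table is a consequence of Weyl's dimension formula.

\begin{proposition}\label{prop_small}
Let $K\subset\SL(W)$ be a simple irreducible subgroup other than $\SL(W)$, $\Sp(W)$, $\SO(W)$. Then $\dim K<3\dim W$, and $K$ has type $\mathsf A_1$ if $\dim W\le5$. If $W$ is orthogonal and $\dim K>\dim W$, then $(K,\dim W)$ is, up to isogeny, one of $(\Gtwo,7)$, $(\Spin_7,8)$, $(\Spin_9,16)$, $(\mathsf F_4,26)$, $(\Sp_{2k},2k^2-k-1)$ with $k\ge3$.
\end{proposition}

\section{Statement of the main results}\label{s_res}

The three theorems of this section comprise those of \cite[\S\S\,4.3--4.4]{AP3}, with the corrections listed in Remark~\ref{rem_corr}. The columns $N$ of the tables are explained in \S\,\ref{ss_count}.

\subsection{The case $I=\{1\}$}

\begin{theorem}\label{thm_1}
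\textup{(a)} In the symplectic case, $X_{\{1\}}$ is $H$-spherical if and only if $H=\Sp_{2n_1}\times\dots\times\Sp_{2n_k}\times K$, where $k\ge0$ and $K$ is absent or is one of $\GL_m$ $(m\ge1)$, $\SL_m$ $(m\ge3)$, $\GSp_{2l}$ $(l\ge2)$.

\textup{(b)} In the orthogonal case, $X_{\{1\}}$ is $H$-spherical if and only if one of the following holds:
\begin{enumerate}
\item $H$ is a group in Table~\textup{\ref{tab_1}} or a product of two such groups;
\item $H=(\Sp_{2l}\times\Sp_{2m})\otimes\Sp_2$ with $l,m\ge1$;
\item $H$ is $\Spin_8$ acting on the sum of its two half-spin modules;
\item $r=2$, one of $H_1,H_2$ is $\GL_l$ $(l\ge3)$, the other is $\GL_m$ $(m\ge1)$ or $\GSp_{2m}$ $(m\ge2)$, and $H$ is generated by $H_1'\times H_2'$ and a one-dimensional central torus.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Orthogonal modules $(K,W)$ with $\PP(W)$ spherical}\label{tab_1}
\begin{tabular}{|l|l|c|}
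\hline
$K$ & Indecomposable elements of $\mathrm E(W)$ & $N$\\ \hline
$\SO_1$ & $(1;0)$ & $0$\\
$\SO_2=\GL_1$ & $(1;\pm\chi)$ & $0$\\
$\SO_p$ $(p\ge3)$, $\Gtwo$, $\Spin_7$ & $(1;\lambda)$, $(2;0)$, where $W=R(\lambda)$ & $\dim W-2$\\
$\Spin_9$ & $(1;\pi_4)$, $(2;\pi_1)$, $(2;0)$ & $13$\\
$\Sp_{2l}\otimes\Sp_2$ $(l\ge2)$ & $(1;\pi_1+\pi_1')$, $(2;\pi_2)$, $(2;0)$ & $4l-3$\\
$\GSp_{2l}$ $(l\ge2)$ & $(1;\pi_1\pm\chi)$, $(2;\pi_2)$, $(2;0)$ & $4l-4$\\
$\GL_m$ $(m\ge2)$ & $(1;\pi_1+\chi)$, $(1;\pi_{m-1}-\chi)$, $(2;0)$ & $2m-3$\\
$\SL_m$ $(m\ge3)$ & $(1;\pi_1)$, $(1;\pi_{m-1})$, $(2;0)$ & $2m-3$\\ \hline
\end{tabular}
\end{table}

In Table~\ref{tab_1} and in the next theorem, $(k;\mu)$ denotes the weight of a semi-invariant polynomial of degree, or bidegree, $k$ and of highest weight $\mu$. Its total degree is $|k|$.

\begin{theorem}\label{thm_1mon}
In the symplectic case let $D$ be the torus of scalars on $V$. In the orthogonal case assume that $r\le2$ and that $V_1$ is a largest block, and let $D$ be the torus acting by a scalar on each block. Then $X_{\{1\}}$ is $H$-spherical if and only if $V$ is $(H\times D)$-spherical. When this holds, the indecomposable elements of $\Gamma_{\{1\}}$ are the $(|k|\pi_1;\mu)$, where $(k;\mu)$ runs over the indecomposable elements of $\mathrm E(V)$, the weight of $q_1$ being omitted in the orthogonal case.
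\end{theorem}

\subsection{The case $I\ne\{1\}$}

Call $H$ \emph{standard} if it is a symmetric subgroup of $G$ or lies between a Levi subgroup and its derived subgroup. As in \cite{AP3}, these groups are left to \cite{Stem,HNOO,AP2}. The Levi subgroups are the products of groups $\GL_m$ and at most one group $\Sp_p$ or $\SO_p$. The groups $\Sp_p\times\Sp_{d-p}$ and $\SO_p\times\SO_{d-p}$ are symmetric, and by triality so is $\Spin_7$ for $d=8$.

\begin{theorem}\label{thm_main}
Let $H$ be nonstandard, let $I\ne\varnothing,\{1\}$, and let $d\ge7$ in the orthogonal case. Then $X_I$ is $H$-spherical if and only if, up to an automorphism of $G$, the group $H$ appears in Table~\textup{\ref{tab_2}} and $I$ is contained in a set listed for it. For each listed set, the table gives the rank $\rho$ and the indecomposable elements of $\Gamma_I$.
\end{theorem}

Cases 6--9 need a convention. By triality, the half-spin modules of $\Spin_8$ restrict to $\Spin_7\subset\SO_8$ as $R(\pi_3)$ and $R(\pi_1)\oplus\FF$. So in these cases
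\begin{equation}\label{eq_spin}
R_G(\pi_n)=\bigl(R(\pi_3)\otimes S'\bigr)\oplus\bigl((R(\pi_1)\oplus\FF)\otimes S''\bigr),
\end{equation}
where $S',S''$ are the half-spin modules of the orthogonal complement of $\FF^8$. In case~6 we number the weights so that $S'=R(\pi_l')$. In case~7 we choose the sign of $\chi$ so that $S'$ has weight $-\chi/2$. Case~9 includes the requirement that $(\GL_2)'$ act trivially on $S'$, which selects one of two conjugacy classes.

{\small
\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|c|>{\raggedright\arraybackslash}p{7.4cm}|c|c|}
\caption{Nonstandard subgroups for $I\ne\{1\}$}\label{tab_2}\\
\hline
$I$ & Indecomposable elements of $\Gamma_I$ & $\rho$ & $N$\\ \hline
\multicolumn{4}{|l|}{\textbf{1.} $\Sp_{2m}\times\Sp_2\times\Sp_2$, $m\ge1$}\\*
$\{n\}$ & $(\pi_n;\pi_m{+}\pi_1'{+}\pi_1'')$, $(\pi_n;\pi_m)$, $(\pi_n;\pi_{m-1}{+}\pi_1')$, $(\pi_n;\pi_{m-1}{+}\pi_1'')$; for $m\ge2$ also $(\pi_n;\pi_{m-2})$ & $\min(m,2){+}3$ & $m^2{+}2{-}\binom{m-2}2$\\ \hline
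\multicolumn{4}{|l|}{\textbf{2.} $\Gtwo$}\\*
$\{1,2\}$ & $(\pi_1;\pi_1)$, $(\pi_2;\pi_1)$, $(\pi_2;\pi_2)$, $(\pi_1{+}\pi_2;\pi_2)$ & 4 & 6\\
$\{1,3\}$ & $(\pi_1;\pi_1)$, $(\pi_3;\pi_1)$, $(\pi_3;0)$, $(\pi_1{+}\pi_3;\pi_2)$ & 4 & 6\\
$\{2,3\}$ & $(\pi_2;\pi_1)$, $(\pi_2;\pi_2)$, $(\pi_3;\pi_1)$, $(\pi_3;0)$ & 4 & 6\\ \hline
\multicolumn{4}{|l|}{\textbf{3.} $\Spin_7\times\SO_1$}\\*
$\{1,2\}$ & $(\pi_1;\pi_3)$, $(\pi_1;0)$, $(\pi_2;\pi_1)$, $(\pi_2;\pi_2)$, $(\pi_2;\pi_3)$ & 5 & 9\\
$\{3\}$ & $(\pi_3;\pi_1)$, $(\pi_3;\pi_2)$, $(\pi_3;\pi_3)$, $(\pi_3;\pi_1{+}\pi_3)$ & 4 & 9\\
$\{4\}$ & $(\pi_4;\pi_1)$, $(\pi_4;0)$, $(\pi_4;\pi_3)$ & 3 & 8\\ \hline
\multicolumn{4}{|l|}{\textbf{4.} $\SO_{2l}\times\SO_{2m+1}\times\SO_1$, $l\ge2$, $m\ge1$}\\*
$\{n\}$ & $(\pi_n;\pi_{l-1}{+}\pi_m')$, $(\pi_n;\pi_l{+}\pi_m')$, $(2\pi_n;\pi_{l-1}{+}\pi_l{+}\pi_{m-1}')$;\newline
$(2\pi_n;\pi_{l-k}{+}\pi'_{m-k})$, $2{\le}k{\le}\min(l,m)$;\newline
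$(2\pi_n;\pi_{l-k}{+}\pi'_{m+1-k})$, $2{\le}k{\le}\min(l,m{+}1)$ & $\min(2l,2m{+}1){+}1$ & $l^2{-}l{+}m^2{-}\binom{n-\rho}2$\\ \hline
\multicolumn{4}{|l|}{\textbf{5.} $\SO_{2m+1}\times\SO_2\times\SO_1$, $m\ge2$}\\*
$\{n\}$ & $(\pi_n;\pi_m{\pm}\chi/2)$, $(2\pi_n;\pi_{m-1})$ & 3 & $m^2{-}\binom{m-1}2$\\ \hline
\multicolumn{4}{|l|}{\textbf{6.} $\Spin_7\times\SO_{2l}$, $l\ge2$}\\*
$\{n\}$ & $(\pi_n;\pi_3{+}\pi_l')$, $(\pi_n;\pi_1{+}\pi'_{l-1})$, $(\pi_n;\pi'_{l-1})$, $(2\pi_n;\pi_1{+}\pi'_{l-2})$, $(2\pi_n;\pi_2{+}\pi'_{l-2})$;\newline
for $l\ge3$ also $(2\pi_n;\pi_3{+}\pi'_{l-3})$, $(3\pi_n;\pi_2{+}\pi'_l{+}\pi'_{l-3})$;\newline
for $l\ge4$ also $(2\pi_n;\pi'_{l-4})$ & $\min(2l,7){+}1$ & $l^2{-}l{+}9{-}\binom{l-4}2$\\ \hline
\multicolumn{4}{|l|}{\textbf{7.} $\Spin_7\times\SO_2$}\\*
$\{2\}$ & $(\pi_2;\pi_1)$, $(\pi_2;\pi_2)$, $(\pi_2;0)$, $(\pi_2;\pi_3{\pm}\chi)$ & 5 & 9\\
$\{5\}$ & $(\pi_5;\pi_1{+}\chi/2)$, $(\pi_5;\chi/2)$, $(\pi_5;\pi_3{-}\chi/2)$ & 3 & 8\\ \hline
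\multicolumn{4}{|l|}{\textbf{8.} $\Spin_7\times\SO_1\times\SO_1$}\\*
$\{5\}$ & $(\pi_5;\pi_1)$, $(\pi_5;0)$, $(\pi_5;\pi_3)$ & 3 & 8\\ \hline
\multicolumn{4}{|l|}{\textbf{9.} $\Spin_7\times\GL_2$}\\*
$\{6\}$ & $(\pi_6;\pi_1{+}\pi_1')$, $(\pi_6;\pi_1')$, $(\pi_6;\pi_3{\pm}\chi)$, $(2\pi_6;\pi_1)$, $(2\pi_6;\pi_2)$ & 6 & 10\\ \hline
\multicolumn{4}{|l|}{\textbf{10.} $\Gtwo\times\SO_3$}\\*
$\{5\}$ & $(\pi_5;\pi_1{+}\pi_1')$, $(\pi_5;\pi_1')$, $(2\pi_5;\pi_1)$, $(2\pi_5;\pi_2)$ & 4 & 7\\ \hline
\multicolumn{4}{|l|}{\textbf{11.} $\Gtwo\times\SO_1$}\\*
$\{4\}$ & $(\pi_4;\pi_1)$, $(\pi_4;0)$ & 2 & 5\\ \hline
\end{longtable}
}

\begin{remark}\label{rem_corr}
These statements differ from the arXiv text of \cite{AP3} in four places.
\begin{enumerate}
\item The possibilities $\GL_1$ and $\GL_2$ in Theorem~\ref{thm_1}(b)(4) are missing there.
\item For $r=2$, the element $(2\pi_1;0)$ is listed there as indecomposable. It is decomposable when $d_2\le2$.
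\item In case~6, the weight $\pi_1+\pi'_{l-3}$ is printed in place of $\pi_3+\pi'_{l-3}$. The former takes the wrong value on $-1\in\SO(V)$.
\item In case~9, four of the six elements are printed differently. With the printed ones, the centre of $\mathfrak{gl}_2$ would have nonzero trace on $R_G(\pi_6)$.
\end{enumerate}
\end{remark}

\section{Main tools}\label{s_tools}

\subsection{Proving sphericity by counting}\label{ss_count}

\begin{lemma}\label{lem_count}
Let $Y$ be a factorial affine $K$-variety whose invertible functions are constant. Let $\gamma_1,\dots,\gamma_\rho\in\mathrm E(Y)$ be linearly independent, and let $N$ be the number of positive roots of $K$ not orthogonal to $\gamma=\sum\gamma_i$. If $\rho+N=\dim Y$, then $Y$ is spherical and $\mathrm E(Y)$ has exactly $\rho$ indecomposable elements.
\end{lemma}

\begin{proof}
Choose highest weight vectors $f_i\in\FF[Y]$ of weights $\gamma_i$, put $f=\prod f_i$, and take $y$ with $f(y)\ne0$. Choose $t_j$ in the Cartan subalgebra with $\gamma_i(t_j)=\delta_{ij}$. Let $\alpha,\beta$ run over the $N$ roots in question. We differentiate the functions $f_i$, $e_{-\alpha}f$ along the vectors $t_j$, $e_\beta$. We have $t_jf_i=\delta_{ij}f_i$ and $e_\beta f_i=0$. Moreover, $e_\beta e_{-\alpha}f=[e_\beta,e_{-\alpha}]f$ equals $\langle\gamma,\alpha^\vee\rangle f$ for $\beta=\alpha$, and it vanishes for every other $\beta$ whose height is at least that of $\alpha$. So the matrix of derivatives at $y$ is triangular and invertible, and $\dim B_Ky\ge\rho+N$. Hence $B_Ky$ is open. The same inequality rules out a longer linearly independent list containing the $\gamma_i$. Thus $\mathrm E(Y)$ has rank $\rho$, and \S\,\ref{ss_mon} applies.
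\end{proof}

\begin{remark}\label{rem_ind}
If a linearly independent list in one of our graded monoids contains all elements of degree~1, then its elements of degrees 1 and 2 are indecomposable.
\end{remark}

\subsection{Disproving sphericity by counting}

Let $K$ be a connected reductive group of isometries of a space $W$. Consider three operations on the pair $(K,W)$.
\begin{itemize}
\item[(M1)] Replace $K$ by a larger connected reductive group of isometries.
\item[(M2)] Replace $W$ by a nonzero nondegenerate submodule, and $K$ by its image.
\item[(M3)] Suppose that $K$ has an almost direct factor $F$ equal to $\SO_p$ $(p\ge3)$, $\Sp_p$ $(p\ge4)$ or $\GL_p$ $(p\ge2)$, and that each nontrivial simple $F$-submodule of $W$ is $\FF^p$ or its dual. Replace $p$ by $p-2$, $p-2$ or $p-1$ respectively, in both the group and the module.
\end{itemize}
A \emph{minor} of $H$ is a pair obtained from $(H,V)$ by a sequence of these operations, possibly empty. For example, pairwise orthogonal nondegenerate submodules of dimensions $p_1,\dots,p_k$ in an orthogonal space give the minors $\SO_{p_1'}\times\dots\times\SO_{p_k'}$ with $0<p_i'\le p_i$ and $p_i'\equiv p_i\pmod 2$.

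\begin{lemma}\label{lem_minor}
Let $*\in\{1,2,\max\}$. If $\Gr_*(V)$ is $H$-spherical, then $b(K)\ge\dim\Gr_*(W)$ for every minor $(K,W)$ of $H$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm_fin} it suffices to show that the operations preserve the following property: $B_K$ has finitely many orbits on $\Gr_*(W)$, for at least one choice of the component if $*=\max$. This is clear for (M1).

Let $A\subset W$ be a $B_K$-stable isotropic subspace with $A\ne A^\perp$. The property passes to the action of $B_K$ on $A^\perp/A$, because $U\mapsto(U+A)/A$ maps the stable subset $\{U\subset A^\perp\}$ of $\Gr_*(W)$ onto a set containing $\Gr_*(A^\perp/A)$.

For (M3), let $A$ be spanned by the highest weight vectors of the $F$-submodules isomorphic to $\FF^p$. Then $A^\perp/A$ is the new module, and $B_K$ acts on it through a Borel subgroup of the new group. For (M2), let $W_0$ be the submodule and let $A$ be a $B_K$-stable maximal isotropic subspace of $W_0^\perp$. Then $A^\perp/A$ is $W_0$ or $W_0\oplus\FF$. In the second case we also apply the map $U\mapsto U\cap W_0$, whose image contains $\Gr_*(W_0)$.
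\end{proof}

When a minor violates this bound, we record the inequality $b(K)<\dim\Gr_*(W)$ in parentheses after its name.

\subsection{Comparing flag varieties}

For a point $x$ of a flag variety $X$, let $\mathfrak n_x$ be the nilradical of its stabilizer $\mathfrak g_x\subset\mathfrak g=\operatorname{Lie}G$. The Killing form identifies $\mathfrak n_x=\mathfrak g_x^\perp$ with $T_x^*X$. Put $\mathcal N(X)=\bigcup_{x\in X}\mathfrak n_x$.

\begin{lemma}\label{lem_comp}
Let $X,Y$ be flag varieties of $G$ with $\mathcal N(Y)\subset\mathcal N(X)$. If $X$ is $H$-spherical, then so is $Y$.
\end{lemma}

\begin{proof}
Let $f$ be a $B$-invariant rational function on $Y$. Consider the pairs $(x,y)$ such that $f$ is regular at $y$ and $d_yf\in\mathfrak n_y$ also lies in $\mathfrak n_x$. They form a locally closed subset of $X\times Y$ that dominates $Y$. There are finitely many $G$-orbits in $X\times Y$ and finitely many $B$-orbits in $X$. So this subset contains a smooth irreducible subvariety $Z$ that dominates $Y$, lies in one $G$-orbit, and projects into one $B$-orbit of $X$.

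A tangent vector to $Z$ at $(x,y)$ then has the form $(\eta x,\eta y)$, where $\eta\in\mathfrak g$ and $\eta x=\beta x$ for some $\beta\in\operatorname{Lie}B$. The linear form $d_yf$ on $\mathfrak g$ vanishes on $\eta-\beta\in\mathfrak g_x$ by the choice of $Z$, and on $\beta$ by invariance. Hence $d_yf(\eta y)=0$. Thus $f$ is constant on $Z$, and so on $Y$.
\end{proof}

\begin{proposition}\label{prop_desc}
Let $I$ and $d$ be as in Theorem~\textup{\ref{thm_main}} and let $X_I$ be $H$-spherical. If $X_I$ is not of the form $\Gr_{\max}(V)$, then $\Gr_2(V)$ and $\Gr_1(V)$ are $H$-spherical. In the symplectic case $\Gr_1(V)$ is always $H$-spherical.
\end{proposition}

\begin{proof}
Unless it is $\Gr_{\max}(V)$, the variety $X_I$ maps onto a variety $X$ that is either $\Gr_k(V)$ with $2\le k<n$, or the variety of pairs $L\subset U$ with $\dim L=1$ and $U\in\Gr_{\max}(V)$. So it suffices to prove that
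\begin{itemize}
\item[(i)] $\mathcal N(\Gr_2)\subset\mathcal N(X)$ for these $X$;
\item[(ii)] $\mathcal N(\Gr_1)\subset\mathcal N(\Gr_2)$ for $n\ge3$;
\item[(iii)] $\mathcal N(\Gr_1)\subset\mathcal N(\Gr_{\max})$ in the symplectic case.
\end{itemize}
Let $P$ be an isotropic subspace of dimension $j\in\{1,2\}$ and let $\xi\in\mathfrak n_P$. Then $\xi P=0$, $\xi P^\perp\subset P$ and $\xi V\subset P^\perp$. Every isotropic $U\supset P$ satisfies $\xi U^\perp\subset P$. Hence $\xi\in\mathfrak n_U$ if $\xi U=0$, and $\xi\in\mathfrak n_{(L,U)}$ if $\xi U$ lies in a line $L\subset P$.

Suppose that $j=2$ or that $\omega$ is skew-symmetric. Then $\xi u$ is isotropic for some $u\notin P^\perp$; in the first case this holds because a binary quadratic form has a nontrivial zero. Choose a maximal isotropic $U\supset P+\FF\xi u$. When there are two components we have $n\ge4$, so $U$ can be taken in either. From $\omega(\xi U,u)=-\omega(U,\xi u)=0$ we get $\xi U\subset P\cap u^\perp$, a space of dimension $j-1$. This proves (iii), and (i) for the variety of pairs.

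It also gives $\dim(U\cap\ker\xi)\ge n-1$. For $j=1$ this inequality holds for every maximal isotropic $U\supset P$. The subspaces between $P$ and $U\cap\ker\xi$ now yield (ii) and the rest of~(i).
\end{proof}

\subsection{Polynomial invariants}

Let $C\subset V$ be the cone over $\Gr_1(V)$. It is a normal variety, and $\FF[C]_k=R_G(k\pi_1)$. We identify $\FF[C]_k$ with the space of all forms of degree $k$ on $V$ in the symplectic case, and with the space of harmonic forms in the orthogonal case. In both cases a directional derivative $\partial_v$ maps $\FF[C]_k$ to $\FF[C]_{k-1}$.

\begin{lemma}\label{lem_der}
If $\Gr_1(V)$ is $H$-spherical and $\FF[C]$ has no nonzero $H$-invariants of degree $1$ or $2$, then $\FF[C]^H=\FF$.
\end{lemma}

\begin{proof}
Let $f\ne0$ be an invariant of least positive degree $k$, so that $k\ge3$. The map $v\mapsto\partial_vf$ is equivariant and nonzero, so $\partial_vf\ne0$ for some highest weight vector $v\in V$. The functions $\partial_vf$ and $\omega(v,\cdot)$ have the same $B$-weight. Their ratio $g$ is therefore a nonzero $B$-invariant rational function on $C$, homogeneous of degree $k-2$. Then $g^k/f^{k-2}$ is a $B$-invariant rational function on $\Gr_1(V)$, hence a constant. By normality $g$ is regular, and so $H$-invariant. This contradicts the choice of $k$.
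\end{proof}

\begin{proposition}\label{prop_proj}
For a connected reductive group $K\subset\SO(W)$ with $\dim W\ge2$, the following are equivalent:
\begin{enumerate}
\item $\PP(W)$ is $K$-spherical;
\item $W$ is multiplicity free and the quadratic form $q$ generates $\FF[W]^K$;
\item $K$ appears in Table~\textup{\ref{tab_1}}.
\end{enumerate}
The weight monoid of $W$ under $K\times\FF^\times$ is then the one given in the table.
\end{proposition}

\begin{proof}
Assume (1). Then $W$ is multiplicity free, and $f^2/q^k$ is constant for each invariant $f$ of degree $k$. Since $q$ is squarefree, (2) follows. Theorem~\ref{thm_MS} gives (2)$\Rightarrow$(3), because $W$ is not multiplicity free for $\SL_2$ and $(\GSp_{2l})'$.

Assume (3). The listed elements of degree 1 describe $W$. Those of degree 2 come from $q$, from $\wedge^2\FF^{2l}\subset\Sym^2(\FF^{2l}\otimes\FF^2)$, and from the Clifford multiplication $\FF^9\subset\Sym^2\FF^{16}$. In each row the elements are linearly independent, and their number is $\dim W-N$. Lemma~\ref{lem_count} and Remark~\ref{rem_ind} give (1) and the last assertion.
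\end{proof}

\section{Classification in the symplectic case}\label{s_sp}

\subsection{Spherical actions on $\PP(V)$}

Here $C=V$, so Theorem~\ref{thm_1mon} is immediate. We prove Theorem~\ref{thm_1}(a). Suppose that $\PP(V)$ is spherical. Then so is each $\PP(V_i)$.

We claim that $H_i=\Sp(V_i)$ for a simple block $V_i$. This is clear for $d_i=2$, so let $d_i\ge4$. The group $H_i$ is semisimple and has no invariants of degree 1 or 2. By Lemma~\ref{lem_der} it has no nonconstant invariants. Let $v,v'\in V_i$ be highest and lowest weight vectors, of weights $\pm\lambda$, with $\omega(v,v')=1$. Define $\Phi\colon V_i\to\mathfrak h_i^*$ by $\Phi(x)(\eta)=\omega(\eta x,x)$. If $2\lambda$ is not a root, then $\Phi(v+v')$ vanishes on all root vectors and equals $2\lambda$ on the Cartan subalgebra. The Killing square of $\Phi(x)$ is then a nonzero quartic invariant, which is impossible. So $2\lambda$ is a root and $H_i$ is simple. The only roots divisible by 2 in the weight lattice are the long roots of type $\mathsf C_m$, $m\ge1$, and the claim follows.

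A block $\Omega(U)$ carries an invariant quadratic form, namely the pairing of $U$ with $U^*$. The ratio of two such forms would be a nonconstant invariant function on $\PP(V)$, so there is at most one such block. By Proposition~\ref{prop_proj}, its group is one of the groups $K$ in the theorem.

If the simple factor $\Sp(V_i)$ of $H$ acted on a second block, that block would be isomorphic to $V_i$ or to $\Omega(V_i\otimes\chi)$. In both cases $\Sym^2V$ would contain $\Sym^2V_i$ twice. So no simple factor acts on two blocks. As at most one $H_i$ is not semisimple, $H=\prod H_i$.

Conversely, $\FF^{2m}$ is $\Sp_{2m}$-spherical by Lemma~\ref{lem_count} with $\rho=1$ and $N=2m-1$. The space of $K$ is $(K\times\FF^\times)$-spherical by Proposition~\ref{prop_proj}. Hence $V$ is $(H\times D)$-spherical for every listed group. \qed

\subsection{The other flag varieties}

We prove necessity in Theorem~\ref{thm_main}. By Proposition~\ref{prop_desc}, $H$ is as in Theorem~\ref{thm_1}(a), and either $I=\{n\}$ or $\Gr_2(V)$ is spherical. A factor $\GSp_{2l}$ would give the minor $\GSp_4$, which is excluded both for $\Gr_{\max}$ $(7<10)$ and for $\Gr_2$ $(7<11)$. Since $H$ is nonstandard, it follows that $r\ge3$.

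Then $R_G(\pi_2)=\wedge^2V/\FF$ contains the trivial module twice, so $I=\{n\}$. The minors
\[
\Sp_2\times\Sp_2\times\GL_1\ (5<6),\qquad (\Sp_2)^4\ (8<10),\qquad \Sp_4\times\Sp_4\times\Sp_2\ (14<15)
\]
are excluded. This leaves only case~1 of Table~\ref{tab_2}. \qed

\section{Classification in the orthogonal case}\label{s_so}

\subsection{Spherical actions on the quadric}\label{ss_quadric}

We prove Theorems~\ref{thm_1}(b) and~\ref{thm_1mon}. Put $Q=\Gr_1(V)$. If $r\ge3$, then $q_1/q_2$ is a nonconstant invariant function on $Q$, so $Q$ is not spherical.

Let $r=1$. If $Q$ is spherical, then $V$ is multiplicity free and $\FF[V]^H=\FF[q]$ by Lemma~\ref{lem_der}. By Proposition~\ref{prop_proj}, this means that $\PP(V)$ is spherical, or equivalently that $H$ is in Table~\ref{tab_1}. The converse follows from Theorem~\ref{thm_fin}.

Let $r=2$. The projection $Q\dashrightarrow\PP(V_1)\times\PP(V_2)$ is equivariant, dominant and generically two-to-one. Hence $Q$ is spherical if and only if $\PP(V_1)\times\PP(V_2)$ is, that is, if and only if $V$ is $(H\times D)$-spherical. For this it is necessary that $H_1$ and $H_2$ be in Table~\ref{tab_1}, and this is sufficient when $H=H_1\times H_2$. Assume now that both are in the table and that $H\ne H_1\times H_2$.

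\emph{Case 1: no simple factor acts on both blocks.} Then $H'=H_1'\times H_2'$, $V_i=\Omega(U_i)$, and the connected centre of $H$ is a one-dimensional torus acting on $U_i$ with an integer weight $a_i\ne0$. If, say, $H_1'=\SL_l$ with $l\ge3$, then $H_1'$ acts spherically on $\PP(V_1)$ and trivially on $\PP(V_2)$. So the product is spherical, and we obtain (4). Otherwise each $U_i$ is self-dual under $H'$. The ratio $f_i$ of the two highest weight linear forms on $V_i$ then has the central weight $2a_i$. So $f_1^{a_2}/f_2^{a_1}$ is a nonconstant $B$-invariant function on $\PP(V_1)\times\PP(V_2)$.

\emph{Case 2: a simple factor $K$ of rank at least $2$ acts on both blocks.} Suppose that $V_1$ and $V_2$ have a simple $K$-constituent in common. Then $\Sym^2V_1$ and $\Sym^2V_2$ have a nontrivial simple $H$-constituent in common. It is the adjoint module if the blocks are those of $\GL_m$ or $\SL_m$, it is $R(\pi_2)$ if they are of the form $\FF^{2l}\otimes\FF^2$, and in the other cases $V_1\simeq V_2$. Thus $R_G(2\pi_1)=\Sym^2V/\FF$ is not multiplicity free.

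Otherwise Table~\ref{tab_1} shows that $K$ has type $\mathsf B_2$, $\mathsf D_3$, $\mathsf B_3$, $\mathsf B_4$ or $\mathsf D_4$, with $d=5+8$, $6+8$, $7+8$, $9+16$ or $8+8$. In the first four cases $b(H)$ is at most $8$, $10$, $12$, $20$, which is less than $d-2$. The last case is (3).

\emph{Case 3: some simple factor acts on both blocks, and all such factors have type $\mathsf A_1$.} Each $H_i$ is $\SO_3$, $\GL_2$ or $\Sp_{2l}\otimes\Sp_2$ with $l\ge1$. Use (M3) to lower every $l$ to 1. For the resulting minor, $b$ is at most $b(H_1)+b(H_2)-2t$, where $t$ is the number of shared simple factors. By Lemma~\ref{lem_minor} it must be at least $d_1+d_2-2$. Now $b(H_i)=d_i-1$ for $\SO_3$ and $\GL_2$, and $b(H_i)=d_i$ for $\SO_4$. So both groups have become $\SO_4$, and $t=1$. This is (2).

It remains to check that (2) and (3) are spherical. Take the elements of Table~\ref{tab_1} for $V_1$ and for $V_2$, and add one of bidegree $(1,1)$: the highest weight of $\FF^{2l}\otimes\FF^{2m}$ in (2), and of the vector module of $\Spin_8$ in (3). These elements are linearly independent. The number $N$ for this list is one less than the sum of the two values in the table, because in (2) one root is shared and in (3) we have $11=6+6-1$. So Lemma~\ref{lem_count} applies to $V$.

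Finally, let $Q$ be spherical and let $V_1$ be a largest block. Since $d_1\ge3$, the form $q_1$ is prime, so it is one of the free generators of $\FF[V]^{B^u}$. The form $q-q_1$ is a polynomial in the other generators. Hence these others freely generate $\FF[C]^{B^u}=\FF[V]^{B^u}/(q)$. As $\FF[C]$ is multiplicity free in each degree, their weights freely generate $\Gamma_{\{1\}}$. \qed

\subsection{Spherical actions on $\Gr_{\max}(V)$}

Call a block \emph{classical} if its group is $\SO_p$, $\GL_m$ or $\SL_m$. Call an orthogonal pair $(K,W)$ \emph{sporadic} in the following two situations:
\begin{itemize}
\item $\dim W=6$ and $b(K)=3$;
\item $\dim W=8$, and $K$ is $(\Sp_2\times\Sp_2)\otimes\Sp_2$ or $\Sp_4\otimes F$ with $F\subset\Sp_2$.
\end{itemize}

\begin{lemma}\label{lem_block}
Let $(K,W)$ consist of one block of dimension $p$, and let $b(K)\ge s(p)$. Then it is classical or sporadic, or $K$ is $\Gtwo$ or $\Spin_7$.
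\end{lemma}

\begin{proof}
Assume that the block is not classical. Suppose first that $W$ is simple, so that $K$ is semisimple.

If $K$ is not simple, then $W$ is a tensor product of simple modules of dimensions $a\ge c\ge2$, both orthogonal or both symplectic. Hence
\[
a(a+2)+c(c+2)\ge4b(K)\ge ac(ac-2)/2.
\]
This forces $c=2$ and $a\le5$. So both factors are symplectic, $a=4$, and $b(K)\ge6$ gives $K=\Sp_4\otimes\Sp_2$.

If $K$ is simple and $\dim K\le p$, then $s(p)\le2p/3$, so $p\le6$ and $K$ has type $\mathsf A_1$. Then $s(p)\le2$ and $K=\SO_3$, which is classical. So Proposition~\ref{prop_small} applies. Its last three entries fail the bound, since $20<28$, $28<78$ and $k^2+k\le p<s(p)$ respectively.

Now let $W=\Omega(U)$ with $\dim U=m$ and $K'\ne\SL(U)$. We claim that $b(K')\le m(m+2)/4$. This is clear if $K'$ preserves a nonzero bilinear form on $U$. If $K'$ is not simple, it acts through $\SL(U_1)\times\SL(U_2)$ with $\dim U_i\le m/2$, and the bound holds again. Otherwise Proposition~\ref{prop_small} gives $m\ge6$ and $b(K')<2m$, which proves the claim. Now $\binom m2\le m(m+2)/4+1$ yields $m\le4$. For $m=3$ we get $K'=\SO(U)$ and $b(K)=3$. For $m=4$ we get $b(K')\ge5$, so $K'=\Sp(U)$. Both pairs are sporadic.
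\end{proof}

Let $d\ge7$, let $H$ be nonstandard, and let $\Gr_{\max}(V)$ be $H$-spherical. We show that $H$ is in Table~\ref{tab_2}, with $I=\{n\}$ after an automorphism. By Lemma~\ref{lem_minor}, every block satisfies the hypothesis of Lemma~\ref{lem_block}.

\emph{Step 1: shared factors and sporadic submodules.} Suppose that a simple factor of $H$ acts on two classical blocks $V_1,V_2$ with $d_1\ge d_2$. Let $K$ be the image of $H$ on their sum, so that $b(K)\ge s(d_1+d_2)$. If the factor has rank at least 2, then $d_1=d_2\ge5$ or $(d_1,d_2)=(8,6)$. This gives the contradiction $b(K)\le d_1^2/4+1<s(d_1+d_2)$. So the factor has rank 1, $d_1,d_2\in\{3,4\}$, and $b(K)\le b(H_1)+b(H_2)-2$. As $s(6)=3$ and $s(7)=s(8)=6$, we must have $H_1=H_2=\SO_4$ with exactly one shared factor. Thus $(K,V_1\oplus V_2)$ is sporadic.

Suppose that $H$ induces a sporadic pair $(K,W)$ on a block or on such a sum. If $W\ne V$, then $K\times\SO_1$ or $K\times\SO_2$ is a minor. It has $b\le4<6$ for $\dim W=6$ and $b\le9<10$ for $\dim W=8$, which is impossible. Hence $W=V$ and $d=8$.

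The half-spin modules of $\Spin_8$ restrict to $\SO_5\times\SO_3$ as $\FF^4\otimes\FF^2$. So a triality automorphism takes $H$ to one of
\[
\SO_5\times\SO_3,\qquad \SO_5\times\SO_2\times\SO_1,\qquad \SO_5\times(\SO_1)^3,\qquad \SO_4\times\SO_3\times\SO_1.
\]
The first group is standard. The others are not spherical on the quadric, so the automorphism takes $\Gr_{\max}(V)$ to a variety of the same kind. We replace $H$ by its image.

We may thus assume that each block is classical or has group $\Gtwo$ or $\Spin_7$, and that no simple factor acts on two classical blocks.

\emph{Step 2: $H_1=\Gtwo$.} The minors $\Gtwo\times\SO_2$ $(9<10)$ and $\Gtwo\times\SO_5$ $(14<15)$ are excluded, so $d\in\{7,8,10\}$. Since $b(\Gtwo\times\SO_3)=s(10)$, we are in case 2, 11 or 10.

\emph{Step 3: $H_1=\Spin_7$.} The minors $\Spin_7\times\SO_3$ and $\Spin_7\times\SO_2\times\SO_2$ (both $14<15$) are excluded. Therefore $V_1^\perp$, which is nonzero, is either a trivial module of dimension 1 or 2, or a single block of even dimension. The first alternative gives cases 3 and~8.

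In the second, $\Spin_7\times\Spin_7$ $(24<28)$ and $\Spin_7\times\GL_3$ $(18<21)$ are excluded, and $b(\Spin_7\times\GL_2)=s(12)$. So $H$ is $\Spin_7\times\SO_{2l}$, as in cases 6 and~7, or $\Spin_7\times\GL_2$. For the last group, $(\GL_2)'$ acts trivially on exactly one of $S',S''$ in \eqref{eq_spin}. If this were $S''$, then $\Gamma_{\{6\}}$ would have the four linearly dependent indecomposable elements $(\pi_6;\pi_1\pm\chi)$, $(\pi_6;\pm\chi)$. So we are in case~9.

\emph{Step 4: all blocks are classical.} Here $H'=\prod H_i'$. Since $H$ does not lie between a Levi subgroup and its derived subgroup, there are two simple blocks $V_1,V_2$ with $d_1\ge3$. Since $H$ is not symmetric, $r\ge3$.

The minors $(\SO_1)^3$ $(0<1)$ and $\SO_1\times\SO_2\times\SO_2$ $(2<3)$ are excluded, so any three blocks have even total dimension. If $d_1$ and $d_2$ were even, both would be at least 4, and $\SO_4\times\SO_4\times\SO_2$ $(9<10)$ would be a minor. Hence exactly two of $d_1,d_2,d_3$ are odd. A fourth block would have odd total dimension together with a suitable two of the first three, so $r=3$.

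The minor $\SO_3\times\SO_3\times\SO_2$ $(5<6)$ is excluded, so one block is a line. If the block of even dimension is simple, we are in case~4, because $\SO_{2l}\times\SO_1\times\SO_1$ is standard. If it is $\Omega(U)$, then $d_1$ is odd. The excluded minor $\GL_2\times\SO_3$ $(5<6)$ then shows that $\dim U=1$, which is case~5. \qed

\subsection{The other flag varieties}

Let $H,I,d$ be as in Theorem~\ref{thm_main}, with $X_I$ spherical and not of the form $\Gr_{\max}(V)$. By Proposition~\ref{prop_desc}, $H$ is as in Theorem~\ref{thm_1}(b), and Lemma~\ref{lem_minor} applies to $\Gr_2(V)$. The minors
\[
\SO_3\times\SO_3\ (4<5),\qquad\SO_3\times\SO_4\ (6<7),\qquad\SO_4\times\SO_4\ (8<9)
\]
are excluded, so the largest block $V_1$ has codimension at most 2. It is not classical, because $H$ is nonstandard. The minors
\[
\Sp_4\otimes\Sp_2\ (8<9),\quad \Spin_9\ (20<25),\quad \Gtwo\times\SO_1\ (8<9),\quad \Gtwo\times\SO_2\ (9<11)
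\]
are also excluded. So $H$ is $\Gtwo$, $\Spin_7\times\SO_1$ or $\Spin_7\times\SO_2$.

For these groups $b(H)$ is $8$, $12$, $13$, while $G$ has $9$, $16$, $20$ positive roots. Since $\dim X_I\le b(H)$, the Levi subgroup attached to $I$ has at least $1$, $4$, $7$ positive roots. For the first group this means $|I|\le2$. For the second it means $|I|=1$ or $I=\{1,2\}$. For the third, under our assumptions on $I$, it means $I=\{2\}$. These are cases 2, 3 and~7, and necessity in Theorem~\ref{thm_main} is proved. \qed

\section{Computing the restricted branching monoids}\label{s_mon}

We now apply Lemma~\ref{lem_count} to the variety $Y_I$ of \S\,\ref{ss_cox} and to each list in Table~\ref{tab_2}. First we show that the listed elements lie in $\Gamma_I$ and include all its elements of degree~1.

\subsection{Elements of degree one}

The exterior algebra of $\FF^{2m}$ has the Lefschetz decomposition $\bigoplus_{j=0}^mR(\pi_{m-j})\otimes\Sym^j\FF^2$ under $\mathfrak{sp}_{2m}\oplus\mathfrak{sl}_2$, and the action of $\mathfrak{sl}_2$ is compatible with orthogonal sums. So in case~1 the module $R_G(\pi_n)$ is the space of $\mathfrak{sl}_2$-invariants in $\wedge V_1\otimes\wedge V_2\otimes\wedge V_3$. The triples of indices $j$ that contribute are $(0,0,0)$, $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ and, for $m\ge2$, $(2,1,1)$. They give the listed elements.

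In the other cases $R_G(\pi_i)$ is $\wedge^iV$ with $i\le3$, or a spin or half-spin module. These decompose along orthogonal sums by the usual tensor product rules, as in \eqref{eq_spin}. For $\Gtwo$, the spin module of $\FF^7$ restricts to $R(\pi_1)\oplus\FF$, and
\begin{equation}\label{eq_g2}
\wedge^2\FF^7=R(\pi_1)\oplus R(\pi_2),\qquad \wedge^3\FF^7=\FF\oplus R(\pi_1)\oplus R(2\pi_1).
\end{equation}
For $\Spin_7$, the half-spin modules of $\FF^8$ restrict to $R(\pi_3)$ and $R(\pi_1)\oplus\FF$, and
\begin{equation}\label{eq_b3}
\FF^8=R(\pi_3),\qquad\wedge^2\FF^8=R(\pi_1)\oplus R(\pi_2),\qquad\wedge^3\FF^8=R(\pi_3)\oplus R(\pi_1+\pi_3).
\end{equation}
These standard formulas give exactly the listed elements of degree~1.

\subsection{Elements of higher degree}

In case~2 we have
\begin{align*}
V\otimes\wedge^2V&=R_G(\pi_1+\pi_2)\oplus\wedge^3V\oplus V,\\
V\otimes R_G(\pi_3)&=R_G(\pi_1+\pi_3)\oplus R_G(\pi_3).
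\end{align*}
As $\Gtwo$-modules, both left sides contain $V\otimes V$, and hence $R_H(\pi_2)$. By \eqref{eq_g2}, on each right side only the first summand can contain it.

In cases 4--11 we have $d=2n$, and $R_G(2\pi_n)$ is one of the two eigenspaces of the Hodge star on $\wedge^nV$. Let $W\subset V$ be nondegenerate and let $2a\ne\dim W$. The star takes the summand $\wedge^aW\otimes\wedge^{n-a}W^\perp$ of $\wedge^nV$ to a different summand. Hence
\[
\wedge^aW\otimes\wedge^{n-a}W^\perp\hookrightarrow R_G(2\pi_n).
\]
In cases 4 and~5, take $W=\FF^{2l}\oplus\FF^{2m+1}$ and $a=l+m$, with $l=1$ in case~5. The constituents $\wedge^{l+k}\otimes\wedge^{m-k}\simeq\wedge^{l-k}\otimes\wedge^{m-k}$ and $\wedge^{l-k}\otimes\wedge^{m+k}\simeq\wedge^{l-k}\otimes\wedge^{m+1-k}$ of $\wedge^aW$ give the listed elements of degree 2. In case~6 take $W=\FF^8$ and $a=2,1,0$, and in case~9 take $W=\FF^8$ and $a=2$. In case~10 take $W=\FF^7$ and $a=2$. By \eqref{eq_g2} and \eqref{eq_b3}, we obtain all the other elements of degree~2.

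One element has degree 3, in case~6 with $l\ge3$. Let $S$ be the half-spin module of $\Spin_8$ that remains simple under $\Spin_7$, and let $\widetilde S$ be the other one. Then $S\otimes\FF^8=M\oplus\widetilde S$, where $M$ is the Cartan product. The restriction of $M$ to $\Spin_7$ contains $R(\pi_2)$, since $S\otimes\FF^8\simeq\FF^8\otimes\FF^8$ does and $\widetilde S$ does not. Under $\Spin_8\times\Spin_{2l}$ we have
\[
S\otimes R(\pi_l')\subset R_G(\pi_n),\qquad\FF^8\otimes R(\pi'_{l-3})\subset R_G(2\pi_n).
\]
Multiplying highest weight vectors, we find $M\otimes R(\pi'_l+\pi'_{l-3})$ in $R_G(3\pi_n)$. Thus $(3\pi_n;\pi_2+\pi_l'+\pi'_{l-3})\in\Gamma_I$. This element is indecomposable, because subtracting any element of degree 1 leaves a weight that is not dominant.

\subsection{The count}

Each list in Table~\ref{tab_2} is linearly independent. In case~4, only the first three elements involve $\pi_{l-1},\pi_l,\pi_m'$, and their coefficients at these weights form an invertible matrix. Order the other elements by decreasing sum of indices. Then each of them except the last involves a fundamental weight that is absent from the later ones. In all other cases independence is seen by inspection; the coefficient matrix does not change for $m\ge3$ in case~1 or for $l\ge5$ in case~6.

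The number $N$ is the number of positive roots of $H$, minus the number of those spanned by the simple roots whose fundamental weights do not occur in the list. This gives the last column of the table. In every row
\[
\rho+N=|I|+\dim X_I=\dim Y_I.
\]
Here $\dim X_{\{n\}}$ is $\binom{n+1}2$ in cases 1 and~3, and $\binom n2$ in cases 4--11. The other varieties have dimension 8 in case~2, dimension 12 in case~3, and dimension 13 in case~7.

By Lemma~\ref{lem_count}, $X_I$ is $H$-spherical and $\Gamma_I$ has exactly $\rho$ indecomposable elements. By Remark~\ref{rem_ind} and the discussion of the element of degree 3, they are the listed ones. For $J\subset I$ the variety $X_J$ is an image of $X_I$, so it is spherical too. This completes the proof of Theorem~\ref{thm_main}. \qed

\end{document}
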